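\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}

\title{Stable bordism classes of\\ nonnegatively curved spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every spin bordism class with vanishing elliptic genus has a multiple whose product with a power of $\HH P^2$ contains a simply connected manifold of nonnegative sectional curvature. The same holds for oriented classes of signature zero, with $\C P^2$ in place of $\HH P^2$. Without stabilisation, we show that in large dimensions any fixed finite set of twisted Dirac indices and twisted signatures can be prescribed simultaneously, up to a common factor, within the range allowed by the vanishing of the elliptic genus.
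\end{abstract}

\maketitle

\section{Introduction}

Two restrictions are known on the Pontryagin numbers of connected closed manifolds with nonnegative sectional curvature. Gromov's estimate for Betti numbers~\cite{G} bounds the signature in terms of the dimension, and for spin manifolds the Lichnerowicz formula~\cite{L} forces the $\hat A$-genus to vanish. Dessai and Tuschmann~\cite{DT} found that such manifolds nevertheless occupy infinitely many oriented bordism classes in each dimension $4m\geq 8$, and Kotschick~\cite{K} showed that the only bounded linear combinations of Pontryagin numbers are the multiples of the signature. For spin manifolds, Herrmann and Weisskopf~\cite{HW} asked whether Ochanine's elliptic genus~\cite{O} is the only possible source of obstructions. Hsiao and Kotschick~\cite{HK} confirmed this for linear obstructions: a combination of Pontryagin numbers that is bounded on nonnegatively curved spin manifolds factors through the elliptic genus.

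These results treat one linear function at a time. They concern the span of the nonnegatively curved manifolds in the bordism group, and do not tell us which classes contain such a manifold. For positive scalar curvature there is no difference between the two questions, because one can form connected sums~\cite{GL}. For positive Ricci curvature the rational span was recently determined in~\cite{HH}. For nonnegative sectional curvature, Gromov's theorem rules out connected sums with many summands. The classes that occur could therefore form a very thin set, subject to nonlinear equations or inequalities which no linear function detects.

We show that sums can be formed after all, provided one stabilises. In the theory of positive scalar curvature one stabilises by an $8$-manifold of $\hat A$-genus one~\cite{RS}. Here the natural choice is $\HH P^2$. It is nonnegatively curved, multiplication by it loses no information about the elliptic genus, and it is the class that Kreck and Stolz~\cite{KS} invert to construct elliptic homology.

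\begin{thm}\label{t:spin}
For every $m$ there are positive integers $e$ and $N$ with the following property. If $X$ is a closed spin $4m$-manifold with vanishing elliptic genus, then $e\cdot X\times(\HH P^2)^N$ is spin bordant to a simply connected closed manifold of nonnegative sectional curvature.
\end{thm}

Thus, rationally and stably, the elliptic genus is the only possible obstruction, linear or not. There is a parallel statement for oriented manifolds.

\begin{thm}\label{t:or}
For every $m$ there are positive integers $e$ and $N$ with the following property. If $X$ is a closed oriented $4m$-manifold of signature zero, then $e\cdot X\times(\C P^2)^N$ is oriented bordant to a simply connected closed manifold of nonnegative sectional curvature.
\end{thm}

By Gromov's theorem, the kernel of the signature is the largest subgroup for which such $e$ and $N$ exist.

For the usual index-theoretic invariants no stabilisation is needed. By a \emph{natural bundle} we mean a fixed integral polynomial in the exterior powers of the complexified tangent bundle.

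\begin{thm}\label{t:index}
Let $E_1,\ldots,E_p$ be natural bundles. For every sufficiently large $m$ there is a positive integer $e$ with the following property. If $X$ is a closed spin $4m$-manifold with vanishing elliptic genus, then there is a simply connected closed spin $4m$-manifold $M$ of nonnegative sectional curvature with
$$
\hat A(M,E_i)=e\cdot\hat A(X,E_i)\quad\text{and}\quad \sign(M,E_i)=e\cdot\sign(X,E_i)\qquad\text{for all } i \ .
$$
\end{thm}

In particular, any polynomial equation or homogeneous inequality between these indices that holds for all nonnegatively curved spin $4m$-manifolds holds throughout the kernel of the elliptic genus.

We do not settle the opposite question, raised in~\cite{D} for positive and in~\cite{HW} for nonnegative curvature, whether the elliptic genus really is an obstruction. If it is bounded on nonnegatively curved spin manifolds, then the subgroup in Theorem~\ref{t:spin} is also the largest possible. We do not know whether one can take $e=1$ in Theorem~\ref{t:or}.

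Our manifolds are fibre products of projective plane bundles over towers of $S^2$-bundles. Twisting along the lowest $S^2$ changes the bordism class linearly, and this replaces the connected sum. With many fibres we can imitate bundles with arbitrary characteristic classes, although only line bundles are used. Products of ring generators are then separated from one another by a combinatorial argument, Lemma~\ref{span}. As in~\cite{HK}, the missing $4$-dimensional generator in the spin case is handled by comparing two families of generators. We need only one such comparison, in dimension $16$.

\section{A family of projective plane bundles over Bott towers}\label{s:family}

We treat two cases together. In the \emph{spin case} $F=\HH P^2$, and in the \emph{oriented case} $F=\C P^2$. The circle actions on $\HH P^2$ given by $\diag(w,1,1)$ and $\diag(w,w,1)$ are said to be of the first and second kind respectively. On $\C P^2$ we use only $\diag(w,w^{-1},1)$, and call it of the first kind.

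Fix an odd number $n$. Start from $S^2$, with generator $t\in H^2(S^2;\Z)$. For $i=n,n-1,\ldots,1$ pass to the projectivization $P(L_i\oplus L_i^{-1})$ over the previous stage, and let $z_i$ be the first Chern class of the fibrewise hyperplane bundle. Here
$$
c_1(L_i)=a_i+\alpha_i t \ ,
$$
where $\alpha_i\in\Z$ and $a_i$ is an integral linear form in $z_{i+1},\ldots,z_n$. The result is a Bott tower $B$ of dimension $2n+2$.

Next take $N$ copies of $F$, each with one of our circle actions. For $\nu=1,\ldots,N$ form the $F$-bundle associated to the circle bundle over $B$ with Euler class $b_\nu+\beta_\nu t$, where $\beta_\nu\in\Z$ and $b_\nu$ is an integral linear form in $z_1,\ldots,z_n$. Let $M=M(a,b;\alpha,\beta)$ be the fibre product of these $N$ bundles. It is simply connected, and its dimension is divisible by $4$.

\begin{lem}\label{cohomology}
The square-free monomials in $t,z_1,\ldots,z_n$ form a basis of $H^*(B)$, with $tz_1\cdots z_n$ evaluating as $1$ on $[B]$. We have
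$$
t^2=0 \ ,\qquad z_i^2=(a_i+\alpha_it)^2 \ ,\qquad p(B)=\prod_i\bigl(1+4(a_i+\alpha_it)^2\bigr) \ .
$$
The manifold $B$ is spin and is an oriented boundary. In the spin case $M$ is spin.
\end{lem}
\begin{proof}
The basis and the relations come from the Leray--Hirsch theorem. The vertical tangent bundle of the $i$-th stage has first Chern class $2z_i$, which gives $p(B)$ and shows that $B$ is spin. As an $S^2$-bundle, $B$ bounds a disc bundle. The vertical tangent bundle of an $\HH P^2$-bundle with group $Sp(3)$ is spin, since its structure group $Sp(2)\times Sp(1)$ is simply connected.
\end{proof}

\begin{lem}\label{multiple}
For $k\geq 1$ the manifold $M(a,b;k\alpha,k\beta)$ is bordant to $k$ copies of $M(a,b;\alpha,\beta)$. In the spin case they are spin bordant.
\end{lem}
\begin{proof}
The first manifold is the pullback of the second under a map $S^2\to S^2$ of degree $k$. This map is spin bordant to $k$ copies of the identity, and we pull back $M\to S^2$ to the bordism.
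\end{proof}

\begin{lem}\label{curvature}
The manifold $M$ has a metric of nonnegative sectional curvature.
\end{lem}
\begin{proof}
By induction over the stages, $B$ is the quotient of $(S^3)^{n+1}$ by a free linear action of $T^{n+1}$, and every circle bundle over $B$ comes from a character of this torus. Hence
$$
M=\bigl((S^3)^{n+1}\times F^N\bigr)/T^{n+1} \ .
$$
The action is free and preserves the product of the symmetric metrics, so O'Neill's formula applies.
\end{proof}

\section{Pontryagin numbers and their leading terms}\label{s:numbers}

Let $R=\Omega_*^{SO}\otimes\Q=\Omega_*^{Spin}\otimes\Q$, graded so that $R_m$ consists of the classes of dimension $4m$. This is a polynomial ring with one generator in each positive degree, and an element of $R_m$ can serve as a generator if and only if its Milnor--Thom number $s_m$ is nonzero. The identity of $R$ is a genus. Its characteristic series is $Q(x^2)$, where
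$$
Q(z)=1+Q_1z+Q_2z^2+\cdots
$$
and the $Q_r\in R_r$ are polynomial generators. Thus the class of a manifold is obtained by evaluating $\prod Q(x_i^2)$ on its fundamental class, where the $x_i^2$ are its Pontryagin roots. For all this see~\cite{HBJ}.

Let $I\subset R$ be the kernel of the elliptic genus in the spin case, and the kernel of the graded signature homomorphism in the oriented case. Put $H=[F]\in R$. For the action of the first kind, consider the universal $F$-bundle over $\C P^\infty$. Integrating the $Q$-class of its vertical tangent bundle over the fibre gives a series
$$
\Pi(x)=H+\sum_{r\geq 1}\kappa_rx^{2r} \ ,
$$
with $\kappa_r\in R_{r+2}$ in the spin case and $\kappa_r\in R_{r+1}$ in the oriented case. The action of the second kind gives $\Pi'(x)=H+\sum\kappa'_rx^{2r}$.

That $\HH P^2$-bundles generate the kernel of the elliptic genus is known from~\cite{KS}. We need the following explicit version.

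\begin{prop}\label{generators}
The ideal $I$ is generated by the $\kappa_r$. In the oriented case $R=\Q[H,\kappa_1,\kappa_2,\ldots]$. In the spin case $R=\Q[Q_1,H,\kappa_1,\kappa_2,\ldots]$, all $\kappa'_r$ lie in $I$, and
$$
\kappa'_2=c\,\kappa_2+c'Q_1\kappa_1\qquad\text{with } c,c'\in\Q,\ c'\neq 0 \ .
$$
\end{prop}
\begin{proof}
The class $(2r)!\,\kappa_r$ is represented by the $F$-bundle over $(S^2)^{2r}$ for which $x$ is the sum of the generators, and similarly for $\kappa'_r$. In bundles with compact connected structure group the signature is multiplicative, and so is the elliptic genus if the fibre is spin; see~\cite{BT,HBJ}. Hence $\kappa_r,\kappa'_r\in I$.

For $\C P^2$ the vertical Pontryagin roots are stably $(y+x)^2$, $(y-x)^2$ and $y^2$, and $y^{2k}$ integrates to $x^{2k-2}$ for $k\geq 1$. This gives
$$
s_m(\kappa_{m-1})=1+2\sum_{k=1}^m\binom{2m}{2k}=4^m-1 \ .
$$

For $\HH P^2$ with weights $x_1,x_2,x_3$, the sum of the $m$-th powers of the vertical Pontryagin roots is
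$$
\sigma_m=\sum_{j=1}^3\bigl((y+x_j)^{2m}+(y-x_j)^{2m}\bigr)-(2y)^{2m} \ .
$$
The class $y^{4+2k}$ integrates to the complete symmetric polynomial of degree $k$ in the $x_j^2$, and lower powers of $y^2$ integrate to zero. For the weights $(x,0,0)$ we obtain
$$
s_m(\kappa_{m-2})=4-4^m+2\sum_{k=2}^m\binom{2m}{2k}=-2(m-1)(2m+1) \ .
$$
These numbers are nonzero, and so is the Milnor--Thom number of $H$. This proves the statements about generators of $R$. The surjection from $R/(\kappa_1,\kappa_2,\ldots)$ to $R/I$ is an isomorphism, because both are polynomial rings with generators of the same degrees.

In the spin case $I_4$ therefore has the basis $\kappa_2$, $Q_1\kappa_1$. Put $\pi_k=\sum_j x_j^{2k}$. The fibre integrals of $\sigma_4$ and $\sigma_1^4$ are
$$
-69\pi_1^2+15\pi_2\qquad\text{and}\qquad 168\pi_1^2+8\pi_2 \ .
$$
Hence the pair of Pontryagin numbers $(s_4,p_1^4)$ is $(-54,176)$ on $\kappa_2$ and $(-246,688)$ on $\kappa'_2$. These vectors are linearly independent, so $c'\neq 0$.
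\end{proof}

Let $\Pi_\nu$ be $\Pi$ or $\Pi'$, according to the action on the $\nu$-th fibre. Integration over the fibres of $M\to B$ gives
\begin{equation}\label{class}
[M]=\Bigl\langle\prod_iQ\bigl(4(a_i+\alpha_it)^2\bigr)\prod_\nu\Pi_\nu(b_\nu+\beta_\nu t),\,[B]\Bigr\rangle \ .
\end{equation}
Both here and in the relations for $z_i^2$, the numbers $\alpha_i$ and $\beta_\nu$ occur only multiplied by $t$, and $t$ occurs in no other way. Since $t^2=0$, the class~\eqref{class} is a \emph{linear} function of $(\alpha,\beta)$, with coefficients that are polynomials in $(a,b)$. So the formula makes sense for rational parameters. We write $V(a,b)\subset R$ for the image of this linear map over $\Q$. For integral $a$ and $b$, the classes of the manifolds $M(a,b;\alpha,\beta)$ form a lattice spanning $V(a,b)$.

The relations for the $z_i^2$ make~\eqref{class} hard to evaluate, but they disappear in a suitable limit. Consider the algebra
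$$
\mathcal A=\Q[t,z_1,\ldots,z_n]/(t^2,z_1^2,\ldots,z_n^2) \ .
$$
Let $V^0(a,b)$ be the space of the coefficients of $tz_1\cdots z_n$ in
\begin{equation}\label{model}
\prod_iQ\bigl((a_i+\alpha_it)^2\bigr)\prod_\nu\Pi_\nu(b_\nu+\beta_\nu t)\ \in\ R\otimes\mathcal A \ ,
\end{equation}
as $(\alpha,\beta)$ ranges over all rational vectors.

\begin{prop}\label{limit}
Let $a^0,b^0$ be rational, and let $\psi$ be a linear map from $R$ to a rational vector space. Then there are integral $a,b$ with
$$
\dim\psi\bigl(V(a,b)\bigr)\geq\dim\psi\bigl(V^0(a^0,b^0)\bigr) \ .
$$
\end{prop}
\begin{proof}
For rational $\varepsilon\neq 0$ take $a=\varepsilon a^0/2$ and $b=\varepsilon b^0$, and replace $\alpha$ by $\alpha/2$. In the variables $z'_i=\varepsilon z_i$ the integrand in~\eqref{class} becomes~\eqref{model} for $a^0,b^0$. The relations become
$$
(z'_i)^2=\tfrac14\varepsilon^2\bigl(a_i^0(z')+\alpha_it\bigr)^2 \ ,
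$$
and $tz'_1\cdots z'_n$ evaluates as $\varepsilon^n$. Therefore $\varepsilon^{-n}$ times~\eqref{class} is a polynomial in $\varepsilon$ whose constant term is the top coefficient of~\eqref{model}. The inequality follows for small $\varepsilon$, by semicontinuity of the rank. It is a Zariski open condition on $(a,b)$, so it also holds at some integral point.
\end{proof}

In $\mathcal A$ the even power sums of a list of linear forms can be prescribed at will. For a set $J$ of indices we write $z_J=\prod_{j\in J}z_j$.

\begin{lem}\label{polarisation}
For each $r\geq 1$ let $P_r\in\mathcal A$ be a form of degree $2r$ in $z_1,\ldots,z_n$. There is a finite list of rational linear forms $\ell_\nu$ in the $z_i$ with the following property. For any rational numbers $\gamma_J$, indexed by the sets $J$ of odd size, there are rational $\beta_\nu$ such that
$$
\sum_\nu(\ell_\nu+\beta_\nu t)^{2r}=P_r+\sum_{|J|=2r-1}\gamma_J\,tz_J\qquad\text{for all } r\geq 1 \ .
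$$
\end{lem}
\begin{proof}
Let $y_1,\ldots,y_{2k}$ be distinct generators of $\mathcal A$, and let $c\in\Q$. Consider the forms
$$
\epsilon_1cy_1+\epsilon_2y_2+\cdots+\epsilon_{2k}y_{2k} \ ,\qquad\epsilon_j=\pm1 \ ,\quad\prod\epsilon_j=1 \ .
$$
The product of the $\epsilon_j$ over a proper nonempty subset is a nontrivial character of this group of signs. Hence the sum of the $2r$-th powers of these forms is $2^{2k-1}(2k)!\,c\,y_1\cdots y_{2k}$ for $r=k$, and is zero for all other $r\geq 1$. Take one such list for each monomial in the $P_r$, and one with $y_1=t$ for each $J$. In the latter lists, changing $c$ changes only the coefficients of $t$.
\end{proof}

\section{Calculations in the rational bordism ring}\label{s:bordism}

Define $\lambda_r,\lambda'_r\in R[H^{-1}]$, both of degree $r$, by
$$
\Pi(x)=H\exp\sum_{r\geq 1}\lambda_rx^{2r} \ ,\qquad\Pi'(x)=H\exp\sum_{r\geq 1}\lambda'_rx^{2r} \ .
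$$
Let $S\subset R[H^{-1}]$ be the graded ring generated by $R$ and the $\lambda_r$, and let $\Lambda\subset S$ be the ideal generated by the $\lambda_r$. Each $\kappa_r/H$ is a polynomial in $\lambda_1,\ldots,\lambda_r$ without constant term, so Proposition~\ref{generators} has the following consequences.

The ring $S$ is generated by the $\lambda_r$ together with $Q_1$ in the oriented case, and together with $Q_1,Q_2$ in the spin case. We have $I\subset H\Lambda\subset\Lambda$, and hence $\lambda'_r\in\Lambda$. Finally, in the spin case $\kappa'_1$ is a multiple of $\kappa_1$, so
\begin{equation}\label{second}
\lambda'_2=c\lambda_2+\theta\lambda_1 \ ,\qquad\text{where }\ \theta=c'Q_1+c''\lambda_1\ \text{ with } c'\neq 0 \ .
\end{equation}

The next lemma is the main step. By \emph{data} in the square-zero variables $z_1,\ldots,z_n$, with $n$ now of either parity, we mean rational linear forms $a_0,\ldots,a_n$, where $a_i$ involves only $z_{i+1},\ldots,z_n$, together with rational forms $P_r$ of degree $2r$. Note the additional form $a_0$. To such data we attach
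$$
W=\prod_{i=0}^nQ(a_i^2)\cdot\exp\sum_r\lambda_rP_r \ .
$$
Let $W_K$ be the coefficient of $z_K$ in $W$. For $|K|=2d$ it lies in $S_d$.

\begin{lem}\label{span}
Let $\bar S$ be a graded quotient of $S$ generated by the images of $v_0,\ldots,v_s$, where $v_0\in\{Q_1,Q_2\}$ and $v_1,\ldots,v_s\in\{Q_1,\lambda_1,\lambda_2,\ldots\}$. If $n=2d+s$, then there are data for which the $W_K$ with $|K|=2d$ span $\bar S_d$. If $v_s$ is one of the $\lambda_r$, we may take $a_0=0$.
\end{lem}
\begin{proof}
The spanning condition is Zariski open in the data. We argue by induction on $n$. Let $w$ be the degree of $v_s$.

Suppose that $s=0$. If $w$ does not divide $d$, then $\bar S_d=0$. Otherwise put
$$
a_{2wi}=z_{2wi+1}+\cdots+z_{2wi+2w}\qquad\text{for } 0\leq i<d/w \ ,
$$
and set all other data equal to zero. Then $W_{\{1,\ldots,n\}}=((2w)!\,Q_w)^{d/w}$ spans $\bar S_d$.

Now let $s\geq 1$. We first choose data that do not involve $z_1$ and have $a_0=0$, and call the resulting product $W'$. These are the same as data in $z_2,\ldots,z_n$, with $a_1$ as the additional form. We impose two conditions.
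\begin{enumerate}
\item The $W'_K$ with $K\subset\{2,\ldots,n\}$ and $|K|=2d$ span $(\bar S/(v_s))_d$.
\item If $d\geq w$, the $W'_K$ with $K\subset\{2w+1,\ldots,n\}$ and $|K|=2(d-w)$ span $\bar S_{d-w}$.
\end{enumerate}
The first can be satisfied by induction, since $n-1=2d+(s-1)$. So can the second, since $n-2w=2(d-w)+s$: take $a_1=\cdots=a_{2w-1}=0$, and use $a_{2w}$ as the additional form. Both conditions are open, so they can be satisfied simultaneously.

If $d<w$, the first condition finishes the proof. Otherwise we modify the data. If $v_s=\lambda_w$, add $z_1\cdots z_{2w}$ to $P_w$. If $v_s=Q_1$, put $a_0=z_1+z_2$. In both cases
$$
W=(1+kv_sz_1\cdots z_{2w})\,W'
$$
with $k=1$ or $2$. For $K$ as in (1) we have $W_K=W'_K$. Since $W'$ does not involve $z_1$, for $K$ as in (2) we have
$$
W_{\{1,\ldots,2w\}\cup K}=kv_sW'_K \ .
$$
The second family spans $v_s\bar S_{d-w}$, and the first spans the quotient of $\bar S_d$ by this subspace.
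\end{proof}

The lemma also holds for $n>2d+s$, by using only the first $2d+s$ variables.

\begin{prop}\label{stable}
For every $m\geq 2$ there are $N$ and integral $a,b$, with $n=2m-1$, such that $V(a,b)=H^N\Lambda_m$.
\end{prop}
\begin{proof}
First we check that $V(a,b)\subset H^N\Lambda_m$ for all choices. Write each $\Pi_\nu$ in~\eqref{class} as $H$ times an exponential, and expand. The term containing no $\lambda_r$ or $\lambda'_r$ is $H^N[B]$, which vanishes by Lemma~\ref{cohomology}. All other terms lie in $H^N\Lambda_m$. By Proposition~\ref{limit} it now suffices to find rational $a,b$ with $V^0(a,b)\supset H^N\Lambda_m$.

Let $\Lambda^{(r)}\subset S$ be the ideal generated by $\lambda_r,\lambda_{r+1},\ldots$. We choose data with $a_0=0$ that satisfy the following conditions.
\begin{enumerate}
\item[(a)] For $2\leq r\leq m$ the $W_K$ with $|K|=2(m-r)$ span $(S/\Lambda^{(r+1)})_{m-r}$.
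\item[(b)] The $W_K$ with $|K|=2(m-1)$ span the part of degree $m-1$ of $S/\Lambda^{(2)}$ in the oriented case, and of $S/(\Lambda^{(2)},\theta)$ in the spin case.
\end{enumerate}
For (a), apply Lemma~\ref{span} to the list $Q_1,\lambda_1,\ldots,\lambda_r$ in the oriented case, and to $Q_2,Q_1,\lambda_1,\ldots,\lambda_r$ in the spin case. Here $s\leq r+1$, so $2(m-r)+s\leq 2m-1$. For (b), use the lists $Q_1,\lambda_1$ and $Q_2,\lambda_1$. The latter generates the quotient because $c'\neq 0$. Thus we have finitely many nonempty Zariski open conditions, and they can be met simultaneously.

We use these $a_1,\ldots,a_n$ and put $\alpha=0$. For the fibres of the first kind we take the $b_\nu$ to be the forms given by Lemma~\ref{polarisation} for the chosen $P_r$. In the spin case we add fibres of the second kind, with the forms given by the same lemma when all $P_r$ are zero. Let $N$ be the total number of fibres. By a suitable choice of $\beta$ we can make~\eqref{model} equal to
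$$
H^N(1+\lambda_r\,tz_J)\,W\qquad\text{for any } J \text{ with } |J|=2r-1 \ ,
$$
and in the spin case also to $H^N(1+\lambda'_2\,tz_J)\,W$ for any $J$ with $|J|=3$. Hence the space $U=H^{-N}V^0(a,b)$ contains $\lambda_rW_K$ whenever $|K|=2(m-r)$. In the spin case it also contains $\lambda'_2W_K$ whenever $|K|=2(m-2)$.

We have $\Lambda^{(m+1)}_m=0$ and
$$
\Lambda^{(r)}_m=\lambda_rS_{m-r}+\Lambda^{(r+1)}_m \ .
$$
By (a) and descending induction on $r$, it follows that $U\supset\Lambda^{(2)}_m$. In the oriented case (b) now gives $U\supset\Lambda_m$. In the spin case, \eqref{second} and (a) with $r=2$ show that $U$ contains $\theta\lambda_1S_{m-2}$. Then (b) again gives $U\supset\Lambda_m$.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorems~\ref{t:spin} and~\ref{t:or}]
For $m<2$ the classes in question are zero, so let $m\geq 2$. Take $N$, $a$ and $b$ from Proposition~\ref{stable}. The classes of the manifolds $M(a,b;\alpha,\beta)$ form a lattice spanning $H^N\Lambda_m$, and this space contains $H^NI_m$. Bordism groups are finitely generated. So there is an $e_1>0$ such that, for every $X$ as in the theorems, $e_1\cdot X\times F^N$ is rationally bordant to some $M(a,b;\alpha,\beta)$.

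Let $e_2$ be the order of the torsion subgroup of the spin, respectively oriented, bordism group in the dimension of $M$. By Lemma~\ref{multiple}, the manifold $M(a,b;e_2\alpha,e_2\beta)$ represents $e_1e_2\cdot X\times F^N$ in the integral group. It is nonnegatively curved by Lemma~\ref{curvature}.
\end{proof}

For Theorem~\ref{t:index} we use a single fibre $\HH P^2$. The role of the other fibres is taken over by stages of the Bott tower.

\begin{proof}[Proof of Theorem~\ref{t:index}]
By Newton's formulae there is a $q$ such that each $\operatorname{ch}(E_i)$ is a polynomial of degree at most $q$ in the classes $\sum_l(e^{jx_l}+e^{-jx_l})$ with $1\leq j\leq q$, where the $x_l^2$ are the Pontryagin roots. Put
$$
A=\Q[\tau_1,\ldots,\tau_q]/(\tau_1,\ldots,\tau_q)^{q+1} \ .
$$
Let $\psi\colon R\to A\times A$ be the pair of genera whose characteristic series are
$$
\frac{x/2}{\sinh(x/2)}\quad\text{and}\quad\frac{x/2}{\tanh(x/2)} \ ,\quad\text{each multiplied by}\quad\exp\sum_j\tau_j(e^{jx}+e^{-jx}-2) \ .
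$$
In each dimension, the indices in the theorem are linear functions of $\psi$. By~\eqref{class} and $[B]=0$, every $V(a,b)$ with $N=1$ lies in $I$. In view of Proposition~\ref{limit} and Lemma~\ref{curvature}, it suffices to find, for every large $m$, a family of dimension $4m$ with $N=1$ and $\psi(V^0(a,b))\supset\psi(I_m)$. The factor $e$ is then obtained as $e_1$ was in the previous proof.

Write $\log Q(z)=\sum\rho_rz^r$. The $\rho_r$ are polynomial generators of $R$, and $\rho_1=Q_1$. Modulo the $\tau_j$, both components of $\psi(\rho_r)$ are nonzero multiples of the Bernoulli number $B_{2r}$. So each $\psi(\rho_r)$ is a unit. It follows that $\dim\psi(I_m)$ is nondecreasing in $m$. It is bounded, and hence constant from some $m_0\geq 3$ on. Consequently
\begin{equation}\label{units}
\psi(Q_1^k\rho_sI_{m_0})=\psi(I_{m_0+s+k})\qquad\text{for all } k\geq 0,\ s\geq 1 \ .
\end{equation}

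The space $I_{m_0}$ is spanned by finitely many monomials $\mu=\kappa_r\rho_{r_1}\cdots\rho_{r_l}$. For each $\mu$ choose sets of variables $K_0^\mu,K_1^\mu,\ldots,K_l^\mu$ of sizes $2r-1,2r_1,\ldots,2r_l$, with all these sets pairwise disjoint. For each $\mu$ their union $K^\mu$ has $2m_0-5$ elements. Let $Z$ be a set of variables containing every $K^\mu$, with $|Z|=(2m_0-5)+(2s-1)$ for some $s\geq 1$. Let $\ell$ be the sum of the variables in all the $K_0^\mu$. Let $P_r$ be the sum of the monomials $z_{K_j^\mu}$ with $j\geq 1$ and $|K_j^\mu|=2r$.

We build the tower in three steps. The lowest stages, with generators $Z$, are untwisted. Next come stages with generators $f_0,\ldots,f_k$, twisted by the forms that Lemma~\ref{polarisation} gives for the $P_r$ in the variables $Z$. By appending zero forms we can make $k$ any sufficiently large number. Last come stages with generators $g_1,\ldots,g_k$, where the stage of $g_i$ is twisted by $g_{i-1}+f_i$, and $g_0=f_0$. The fibre $\HH P^2$ carries the action of the first kind and is twisted by $g_k+\ell$. The total dimension is $4(m_0+s+k)$.

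For each $\mu$ we can choose $\alpha$, with $\beta=0$, so that~\eqref{model} equals
$$
\bigl(1+\rho_s\,tz_{Z\setminus K^\mu}\bigr)\cdot\exp\Bigl(\sum_r\rho_rP_r\Bigr)\cdot\prod_{i=1}^k(1+2Q_1g_{i-1}f_i)\cdot\Pi(g_k+\ell) \ .
$$
In the last two factors, the coefficient of the product of all the $f_i$ and $g_i$ is
$$
(2Q_1)^k\sum_r2r\,\kappa_r\ell^{2r-1} \ .
$$
The first factor has to supply $tz_{Z\setminus K^\mu}$. Of the remaining variables, those in $K_0^\mu$ can come only from the power of $\ell$, and the others only from the exponential. The top coefficient is therefore a nonzero multiple of $Q_1^k\rho_s\mu$. Thus $V^0(a,b)\supset Q_1^k\rho_sI_{m_0}$, and~\eqref{units} completes the proof.
\end{proof}

\begin{rem}
With the manifolds of Section~\ref{s:family} one cannot avoid stabilisation in Theorems~\ref{t:spin} and~\ref{t:or}. In dimension $4m$ they form finitely many families, each depending polynomially on $O(m^2)$ integers. On the other hand, $\dim I_m$ is at least the number of partitions of $m$ minus $\lfloor m/2\rfloor+1$, which grows faster than any polynomial. So for large $m$ their classes lie in a proper algebraic subset of $I_m$.
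\end{rem}

\begin{thebibliography}{HBJ}

\bibitem[BT]{BT} R.~Bott and C.~Taubes, \emph{On the rigidity theorems of Witten}, J. Amer. Math. Soc. \textbf{2} (1989), 137--186.

\bibitem[D]{D} A.~Dessai, \emph{Obstructions to positive curvature and symmetry}, Adv. Math. \textbf{210} (2007), 560--577.

\bibitem[DT]{DT} A.~Dessai and W.~Tuschmann, \emph{Nonnegative curvature and cobordism type}, Math. Z. \textbf{257} (2007), 7--12.

\bibitem[G]{G} M.~Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. \textbf{56} (1981), 179--195.

\bibitem[GL]{GL} M.~Gromov and H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem[HW]{HW} M.~Herrmann and N.~Weisskopf, \emph{Nonnegative curvature, elliptic genus and unbounded Pontryagin numbers}, arXiv:1412.4923.

\bibitem[HBJ]{HBJ} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and Modular Forms}, Vieweg, 1992.

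\bibitem[HH]{HH} G.~H\"ohn and P.~H\"ohn, \emph{The kernel of the $\hat A$-genus in rational spin bordism is generated by Ricci-positive manifolds}, arXiv:2606.19505.

\bibitem[HK]{HK} E.~Hsiao and D.~Kotschick, \emph{Unbounded Pontryagin numbers on nonnegatively curved spin manifolds}, arXiv preprint, November 2021.

\bibitem[K]{K} D.~Kotschick, \emph{Pontryagin numbers and nonnegative curvature}, J. Reine Angew. Math. \textbf{646} (2010), 135--140.

\bibitem[KS]{KS} M.~Kreck and S.~Stolz, \emph{$\HH P^2$-bundles and elliptic homology}, Acta Math. \textbf{171} (1993), 231--261.

\bibitem[L]{L} A.~Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris \textbf{257} (1963), 7--9.

\bibitem[O]{O} S.~Ochanine, \emph{Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques}, Topology \textbf{26} (1987), 143--151.

\bibitem[RS]{RS} J.~Rosenberg and S.~Stolz, \emph{A ``stable'' version of the Gromov--Lawson conjecture}, Contemp. Math. \textbf{181} (1995), 405--418.

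\end{thebibliography}

\end{document}
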